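\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\wt}{\widetilde\tau}

\title[Log--Sobolev inequalities on free products]{Exact tensorization of modified logarithmic Sobolev inequalities on free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the complete modified logarithmic Sobolev constant of an amalgamated free product of tracial Markov semigroups is the infimum of the constants of its factors. No assumption on curvature, symmetry or dimension is made. The same principle holds for graph products, and it covers entropy contraction for single maps, entropic Brascamp--Lieb inequalities and their Beckner-type analogues. The proof differentiates the free product trace with respect to the weight of a direct summand of one factor.
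\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $(\cM,\tau)$ be a von Neumann algebra with a faithful normal tracial state, and let $E_\cB$ be the trace-preserving conditional expectation onto a von Neumann subalgebra $\cB$. For $\rho\in\cM_+$, put
\[
 \Ent(\rho\mid\cB)=\tau(\rho\log\rho)-\tau(E_\cB\rho\,\log E_\cB\rho).
\]
A \emph{$\cB$-Markov map} is a normal unital completely positive map on $\cM$ that preserves $\tau$ and fixes $\cB$ pointwise. For a semigroup $P=(P_t)_{t\ge0}$ of such maps, let $\alpha(P)$ be the supremum of all $\alpha\ge0$ such that
\begin{equation}\label{eq:CMLSI}
 \Ent\bigl((\id\otimes P_t)\rho\mid\cR\vt\cB\bigr)\le e^{-2\alpha t}\Ent(\rho\mid\cR\vt\cB)
\end{equation}
for all $t\ge0$, all tracial von Neumann algebras $\cR$ and all $\rho\in(\cR\vt\cM)_+$. This is the \emph{complete modified logarithmic Sobolev constant}. When $P_t=e^{-tA}$, inequality \eqref{eq:CMLSI} is the integrated form of $2\alpha\Ent(\rho\mid\cB)\le\tau(A\rho\,\log\rho)$, with coefficients in $\cR$.

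\begin{theorem}\label{thm:main}
Let $(\cM_i)_{i\in I}$ be tracial von Neumann algebras with a common subalgebra $\cB$, and let $P^{(i)}$ be a semigroup of $\cB$-Markov maps on $\cM_i$. The product semigroup $P$ on the amalgamated free product $*_\cB\cM_i$ satisfies
\[
 \alpha(P)=\inf_{i\in I}\alpha(P^{(i)}).
\]
For $\cB=\mathbb C$, the same formula holds on the graph product of the $\cM_i$ over any simple graph with vertex set $I$.
\end{theorem}

Since Gross~\cite{Gr}, logarithmic Sobolev inequalities on product spaces have been proved one factor at a time. The known arguments for free products do not work in this way. Xie and Zhang~\cite{XZ} obtained the sharp Gross inequality on free groups, and Yao~\cite{Yao} gave a variational proof. Both use cancellation estimates on the whole group, and neither uses the inequality on the circle. The earlier hypercontractive estimates in \cite{Bi,JPPPR,RX} also concern particular factors.

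The complete inequality \eqref{eq:CMLSI} was introduced by Gao, Junge and LaRacuente~\cite{GJL}, who showed that it passes to tensor products. The closest results for free products propagate stronger properties: a gradient condition in~\cite{GJL}, a geometric Ricci bound in~\cite{BGJ2}, and a complete gradient estimate in~\cite{WZ}. Such properties may fail for a factor, and when they hold they need not give its optimal constant. Theorem~\ref{thm:main} assumes only the inequality itself and loses nothing in the constant. It concerns the modified inequality. The corresponding question for Gross's original inequality is not settled here; see Remark~\ref{rem:Gross}.

We deduce Theorem~\ref{thm:main} from a statement about single maps. Put $\Phi_1(s)=s\log s$ and $\Phi_p(s)=(s^p-s)/(p-1)$ for $1<p\le2$. Write
\[
 H_p(\rho)=\tau(\Phi_p(\rho)),\qquad \Ent_p(\rho\mid\cB)=H_p(\rho)-H_p(E_\cB\rho).
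\]
Fix $p\in[1,2]$ and weights $\theta_1,\dots,\theta_m\ge0$. A family $T_1,\dots,T_m$ of $\cB$-Markov maps is \emph{admissible over $\cB$} if
\begin{equation}\label{eq:BL}
 \sum_{j=1}^m\theta_j\Ent_p\bigl((\id\otimes T_j)\rho\mid\cR\vt\cB\bigr)\le\Ent_p(\rho\mid\cR\vt\cB)
\end{equation}
for all tracial $\cR$ and all $\rho\in(\cR\vt\cM)_+$. For $p=1$, this is a complete form of the entropic Brascamp--Lieb inequalities of~\cite{BSW}, and for $m=1$ it is the complete strong data processing inequality of~\cite{GR}. The range $1<p\le2$ corresponds to the Beckner-type inequalities of~\cite{Li}.

\begin{theorem}\label{thm:BL}
Let $T^{(i)}_1,\dots,T^{(i)}_m$ be $\cB$-Markov maps on $\cM_i$, and let $T_j$ be the free product of the maps $T^{(i)}_j$, $i\in I$. Then $(T_j)_j$ is admissible over $\cB$ if and only if every family $(T^{(i)}_j)_j$ is admissible over $\cB$. For $\cB=\mathbb C$, the same holds for graph products.
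\end{theorem}

The proof proceeds by \textbf{diluting one factor}. In a product $\cN*_\cB\cP$, we replace $\cP$ by a weighted direct sum of copies of itself and apply a different map $\Theta_k$ in each copy. One of these maps is $E_\cB$. The entropy of the resulting element is a function $F(t)$ of the weights, and its values at the vertices of the simplex are the entropies to be compared.

The main step is a \textbf{first variation formula}. For each interior $t$ there is a single positive operator $R$, an infinite matrix over $\cP$, such that
\begin{equation}\label{eq:intro-variation}
 \partial_kF(t)=(\Tr\otimes\tau)\bigl(\Phi_p(\Theta_kR)-\Phi_p(E_\cB R)\bigr)
\end{equation}
for all $k$, with the trace understood as a limit over finite corners. An infinitesimal part of a free factor therefore behaves like a tensor factor, and the hypothesis on $\cP$ becomes a differential inequality for $F$. Data processing allows us to integrate it. The algebra behind \eqref{eq:intro-variation} is that of infinitesimal freeness \cite{BS,FN}, whose relation to finite-rank perturbations was found in \cite{Sh,CHS}. We derive the amalgamated version that we need directly.

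Section~\ref{sec:prelim} collects the facts about free and graph products that are used. Section~\ref{sec:framework} contains three lemmas on entropy in tracial algebras. Section~\ref{sec:reduction} deduces both theorems from the first variation formula and gives applications. That formula is proved in Section~\ref{sec:variation}.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Tracial algebras and Markov maps}
A tracial algebra is a von Neumann algebra with a faithful normal tracial state, and inclusions preserve the unit and the trace. We use $\langle x,y\rangle=\tau(x^*y)$. A \emph{Markov map} is a normal unital completely positive trace-preserving map. Its trace adjoint is again Markov. A $\cB$-Markov map $T$ is a $\cB$-bimodule map and satisfies $E_\cB T=TE_\cB=E_\cB$. We usually write $T$ for $\id\otimes T$.

Approximating $\Phi_p$ uniformly by polynomials shows that $H_p$ is continuous for the $L_2$ norm on operator-norm bounded subsets of $\cM_+$.

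\subsection*{Amalgamated free products}
Put $\cM_i^\circ=\ker E_\cB$. A \emph{reduced word} is a product $a_1\cdots a_r$ with $r\ge1$, $a_l\in\cM_{i_l}^\circ$ and $i_l\ne i_{l+1}$. In $*_\cB\cM_i$, reduced words have zero expectation onto $\cB$. Together with $\cB$ they span a weakly dense $*$-subalgebra.

We use the following theorem of Blanchard and Dykema~\cite{BD}. If $\Theta_i:\cM_i\to\cM_i'$ are Markov maps that restrict to the identity on $\cB$, then there is a Markov map between the free products that fixes $\cB$ and satisfies
\begin{equation}\label{eq:BD}
 a_1\cdots a_r\longmapsto\Theta_{i_1}(a_1)\cdots\Theta_{i_r}(a_r)
\end{equation}
on reduced words. This is the free product of the $\Theta_i$. It respects composition, and a free product of conditional expectations is a conditional expectation. We also use the identification
\begin{equation}\label{eq:ancilla}
 \cR\vt(\cN*_\cB\cP)=(\cR\vt\cN)*_{\cR\vt\cB}(\cR\vt\cP).
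\end{equation}

\subsection*{Graph products}
Let $\Gamma$ be a simple graph with tracial algebras $\cM_v$ at its vertices. Their graph product $\cM_\Gamma$ was constructed by Caspers and Fima~\cite{CF}. The algebras at adjacent vertices commute. Complete graphs give tensor products, and graphs without edges give free products. If $\operatorname{lk}v$ is the subgraph on the neighbours of $v$, then by~\cite{CF}
\begin{equation}\label{eq:graph}
 \cM_\Gamma=\cM_{\Gamma\setminus v}*_{\cM_{\operatorname{lk}v}}\bigl(\cM_{\operatorname{lk}v}\vt\cM_v\bigr).
\end{equation}
For a Markov map $T_v$ on $\cM_v$, the free product $\id*(\id\otimes T_v)$ in \eqref{eq:graph} applies $T_v$ to the letters from $\cM_v$ in a reduced word of $\cM_\Gamma$ and leaves the other letters unchanged. The graph product of the $T_v$ acts in this way at every vertex.

\subsection*{Modules and amplifications}
For a set $\Lambda$, we equip $B(\ell_2\Lambda)\vt\cP$ with the semifinite trace $\wt=\Tr\otimes\tau$. Every Hilbert space with a normal right action of $\cB$ is isomorphic to $q(\ell_2\Lambda\otimes L_2(\cB))$ for some $\Lambda$ and some projection $q\in B(\ell_2\Lambda)\vt\cB$. The commutant of the right action is then $q(B(\ell_2\Lambda)\vt\cB)q$. For $\cB\subset\cD$, the relative tensor product of this module with $L_2(\cD)$ is $q(\ell_2\Lambda\otimes L_2(\cD))$.

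\section{An entropy framework in tracial von Neumann algebras}\label{sec:framework}

The exponent $p$ and the weights $\theta_j$ are fixed from now on. The first lemma is a standard form of data processing; its proof follows the variational argument of~\cite{LR}.

\begin{lemma}[Entropy calculus]\label{lem:calculus}
Write $E=E_\cB$.
\begin{enumerate}
\item If $\rho=\rho^*\in\cM$ has spectrum in a compact interval $J$ and $f\in C^2(J)$, then
\[
 |\tau(f(\rho))-\tau(f(E\rho))|\le\tfrac12\|f''\|_\infty\|\rho-E\rho\|_2^2.
\]
\item If $U$ is a Markov map commuting with $E$, then
\[
 \Ent_p(U\rho\mid\cB)\le\Ent_p(\rho\mid\cB),\qquad\rho\in\cM_+.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $v=\rho-E\rho$ and $\rho_r=E\rho+rv$. Let $L_\sigma$ and $R_\sigma$ denote left and right multiplication by $\sigma$ on $L_2(\cM)$. Since $\tau(f'(E\rho)v)=0$, Taylor's formula gives
\begin{equation}\label{eq:Taylor}
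 \tau(f(\rho))-\tau(f(E\rho))
 =\int_0^1\!\!\int_0^1(1-r)\bigl\langle v,f''\bigl(\lambda L_{\rho_r}+(1-\lambda)R_{\rho_r}\bigr)v\bigr\rangle\,d\lambda\,dr.
\end{equation}
For polynomials this is checked on monomials, and the general case follows by approximation in $C^2(J)$. This proves (1).

For (2), continuity allows us to assume that $\rho$ is invertible. Replacing $\rho$ by $U\rho$ replaces $v$ by $Uv$ and $\rho_r$ by $U\rho_r$. We have $\Phi_p''(s)=ps^{p-2}$. For $p=2$ the claim is $\|Uv\|_2\le\|v\|_2$. For $1\le p<2$, the function $s^{p-2}$ is an integral of the functions $(s+\mu)^{-1}$, $\mu\ge0$, against a positive measure. It therefore suffices to consider
\[
 Q(\sigma,v)=\bigl\langle v,(\lambda L_\sigma+(1-\lambda)R_\sigma+\mu)^{-1}v\bigr\rangle.
\]
Completing the square shows that $Q(\sigma,v)$ is the supremum over $y\in\cM$ of
\[
 2\operatorname{Re}\langle y,v\rangle-\lambda\tau(\sigma yy^*)-(1-\lambda)\tau(\sigma y^*y)-\mu\|y\|_2^2.
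\]
By the Kadison--Schwarz inequality for the adjoint $U^\dagger$, this expression at $(U\sigma,Uv,y)$ is at most its value at $(\sigma,v,U^\dagger y)$. Hence $Q(U\sigma,Uv)\le Q(\sigma,v)$, and \eqref{eq:Taylor} gives (2).
\end{proof}

The next lemma is the usual chain-rule argument for tensorization.

\begin{lemma}[Commuting maps]\label{lem:chain}
Let $E_1,\dots,E_n$ be commuting trace-preserving conditional expectations onto subalgebras $\cN_1,\dots,\cN_n$ of $\cM$. For each $k$, let $(T_{k,j})_j$ be admissible over $\cN_k$, and suppose that every $T_{k,j}$ commutes with every $E_l$. Then the family $T_j=T_{1,j}\cdots T_{n,j}$ is admissible over $\cN=\bigcap_k\cN_k$.
\end{lemma}

\begin{proof}
The hypotheses survive tensoring with $\cR$, so we omit $\cR$. Put $\rho_k=E_{k+1}\cdots E_n\rho$. Then $\rho_n=\rho$, $\rho_0=E_\cN\rho$ and $E_k\rho_k=\rho_{k-1}$. Fix $j$ and set $U_k=T_{1,j}\cdots T_{k-1,j}$, with $U_1=\id$. Since $E_kU_kT_{k,j}\rho_k=U_k\rho_{k-1}$, Lemma~\ref{lem:calculus} gives
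\[
 H_p(U_{k+1}\rho_k)-H_p(U_k\rho_{k-1})
 =\Ent_p(U_kT_{k,j}\rho_k\mid\cN_k)\le\Ent_p(T_{k,j}\rho_k\mid\cN_k).
\]
The left-hand sides add up to $\Ent_p(T_j\rho\mid\cN)$. Multiplying by $\theta_j$ and summing, we obtain
\[
 \sum_j\theta_j\Ent_p(T_j\rho\mid\cN)\le\sum_k\Ent_p(\rho_k\mid\cN_k)=\Ent_p(\rho\mid\cN).\qedhere
\]
\end{proof}

We shall apply \eqref{eq:BL} to an infinite matrix whose entropy is infinite, but whose conditional entropy is finite.

\begin{lemma}[Trace-class perturbations]\label{lem:local}
Let $\cB\subset\cP$ and $E=E_\cB$. Suppose that $R=R^*\in B(\ell_2\Lambda)\vt\cP$ has spectrum in a compact interval $J\subset(0,\infty)$ and that $V=R-ER$ belongs to $L_1(\wt)$. For finite $\Lambda'\subset\Lambda$, let $R_{\Lambda'}$ be the corresponding corner of $R$. Then, for $f\in C^2(J)$, the limit
\[
 S_f(R)=\lim_{\Lambda'\uparrow\Lambda}\wt\bigl(f(R_{\Lambda'})-f(ER_{\Lambda'})\bigr)
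\]
exists and satisfies
\begin{equation}\label{eq:Sbound}
 |S_f(R)|\le\tfrac12\|f''\|_\infty\|V\|_2^2.
\end{equation}
For a polynomial $f$, it equals $\wt(f(R)-f(ER))$. If $(T_j)_j$ is admissible over $\cB$, then
\begin{equation}\label{eq:Slocal}
 \sum_j\theta_jS_{\Phi_p}(T_jR)\le S_{\Phi_p}(R).
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:calculus}(1), with the matrix trace left unnormalized, bounds every term of the net by the right-hand side of \eqref{eq:Sbound}. For a monomial, we have
\[
 R^n-(ER)^n=\sum_{a+b=n-1}R^aV(ER)^b,
\]
and the same identity holds in each corner. The corners are uniformly bounded and converge strongly. Since $V\in L_1(\wt)$, the traces converge to $\wt(R^n-(ER)^n)$. The uniform bound and approximation in $C^2(J)$ give the limit for every $f$.

The operator $T_jR$ has spectrum in $J$, and $T_jR-ET_jR=T_jV\in L_1(\wt)$. Thus $S_{\Phi_p}(T_jR)$ is defined. Apply \eqref{eq:BL} to $R_{\Lambda'}$ with $\cR=M_{|\Lambda'|}(\mathbb C)$, multiply by $|\Lambda'|$, and pass to the limit. This gives \eqref{eq:Slocal}.
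\end{proof}

\section{The free-product setting and reduction}\label{sec:reduction}

We first treat $\cM=\cN*_\cB\cP$ with maps acting on the second factor only. Let $T_1,\dots,T_m$ be $\cB$-Markov maps on $\cP$. Their extensions $\widehat T_j=\id*T_j$ are $\cN$-Markov maps on $\cM$, and $\id*E_\cB=E_\cN$.

\subsection{Diluting one factor}
Write $E$ for the expectation from $\cP$ onto $\cB$, and put
\[
 \Theta_0=E,\qquad\Theta_j=T_j\quad(1\le j\le m),\qquad\Theta_{m+1}=\id.
\]
Let $\Sigma$ be the simplex of all $t=(t_1,\dots,t_{m+1})$ with $t_k\ge0$ and $\sum_kt_k\le1$. We set $t_0=1-\sum_{k\ge1}t_k$ and denote the coordinate vectors by $e_1,\dots,e_{m+1}$. Thus $\partial_k$ moves weight from the index $0$ to the index $k$.

Embed $\cB$ diagonally in $\cD=\bigoplus_{k=0}^{m+1}\cP$, and define
\[
 E_t(d)=\sum_{k=0}^{m+1}t_kE(d_k),\qquad d=(d_0,\dots,d_{m+1})\in\cD.
\]
Give $\cD$ the trace $\tau\circ E_t$, discarding the summands of weight zero. Let $(\cM_t,\tau_t)$ be the resulting free product of $\cN$ and $\cD$ over $\cB$. The algebraic amalgamated free product $\cU$ of $\cN$ and $\cD$ does not depend on $t$, and it maps into every $\cM_t$. We also write $E_t$ for the expectation from $\cM_t$ onto $\cB$.

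For $u\in\cU$, the function $t\mapsto\tau_t(u)$ is a polynomial on $\Sigma$. To see this, let $u=u_1\cdots u_r$ be an alternating product of elements of $\cN$ and $\cD$. Expanding the identity
\[
 \tau_t\bigl((u_1-E_tu_1)\cdots(u_r-E_tu_r)\bigr)=0
\]
expresses $\tau_t(u)$ through traces of shorter products, with coefficients polynomial in $t$. The claim follows by induction.

Fix $\rho\in\cM$ that is the sum of an element of $\cB$ and finitely many reduced words, and suppose that
\begin{equation}\label{eq:rho}
 \varepsilon\le\rho\le\varepsilon^{-1}
\end{equation}
for some $0<\varepsilon<1$. Put $J=[\varepsilon,\varepsilon^{-1}]$. The map $\Theta:a\mapsto(\Theta_ka)_k$ from $\cP$ to $\cD$ is Markov for every $t$ and fixes $\cB$. Replace every letter $a\in\cP^\circ$ of $\rho$ by $\Theta a$. This gives an element of $\cU$ that does not depend on $t$. By \eqref{eq:BD}, its image $\rho_t$ in $\cM_t$ is $(\id*\Theta)\rho$. Hence $\rho_t$ is self-adjoint with spectrum in $J$.

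For $f\in C(J)$, define $F_f(t)=\tau_t(f(\rho_t))$, and put $F=F_{\Phi_p}$. At the vertices of $\Sigma$,
\begin{equation}\label{eq:vertices}
 F(0)=H_p(E_\cN\rho),\qquad F(e_j)=H_p(\widehat T_j\rho),\qquad F(e_{m+1})=H_p(\rho),
\end{equation}
where $1\le j\le m$.

\subsection{Reduction to the first variation}

\begin{lemma}[First variation]\label{lem:variation}
There is a constant $C$, depending only on the chosen expansion of $\rho$, with the following property. For every interior point $t$ of $\Sigma$, there are a set $\Lambda$ and a self-adjoint $R\in B(\ell_2\Lambda)\vt\cP$ with spectrum in $J$ such that
\[
 \|\Theta_kR-ER\|_1\le C,\qquad\|\Theta_kR-ER\|_2\le C,
\]
and
\begin{equation}\label{eq:variation}
 \partial_kF_f(t)=\wt\bigl(f(\Theta_kR)-f(ER)\bigr)
\end{equation}
for all $1\le k\le m+1$ and all polynomials $f$.
\end{lemma}

We postpone the proof to Section~\ref{sec:variation} and draw the consequences now.

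\begin{lemma}[The differential inequality]\label{lem:differential}
The function $F$ is $C^1$ on $\Sigma$, up to the boundary. If $(T_j)_j$ is admissible over $\cB$, then
\begin{equation}\label{eq:differential}
 \sum_{j=1}^m\theta_j\,\partial_jF(t)\le\partial_{m+1}F(t),\qquad t\in\Sigma.
\end{equation}
\end{lemma}

\begin{proof}
For a polynomial $f$, Lemmas~\ref{lem:local} and \ref{lem:variation} give
\[
 \partial_kF_f(t)=S_f(\Theta_kR),\qquad|\partial_kF_f(t)|\le\tfrac12C^2\|f''\|_\infty
\]
in the interior of $\Sigma$. Since $F_f$ is a polynomial, the bound holds on all of $\Sigma$. Choose polynomials $f_n$ converging to $\Phi_p$ in $C^2(J)$. Then $F_{f_n}\to F$ uniformly, and the gradients of the $F_{f_n}$ form a uniformly Cauchy sequence. Thus $F$ is $C^1$ on $\Sigma$. By \eqref{eq:Sbound}, we have $\partial_kF(t)=S_{\Phi_p}(\Theta_kR)$ at every interior point. There \eqref{eq:differential} is exactly \eqref{eq:Slocal}, and it extends to the boundary by continuity.
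\end{proof}

Inequality \eqref{eq:differential} compares derivatives at one point, whereas \eqref{eq:vertices} involves different edges of $\Sigma$. The following lemma moves all the derivatives to a common edge.

\begin{lemma}[Comparison of edges]\label{lem:edges}
For $1\le j\le m$ and $0<s<1$,
\[
 \partial_jF(se_j)\le\partial_jF(se_{m+1}).
\]
\end{lemma}

\begin{proof}
Let $0<h<1-s$ and $T=T_j$. Give $\cP\oplus\cP\oplus\cP$ the weights $(s,h,1-s-h)$, and let $\cM'$ be its free product with $\cN$ over $\cB$. For $\cB$-Markov maps $X,Y,Z$ on $\cP$, let $\rho[X,Y,Z]\in\cM'$ be the image of $\rho$ under the free product of $\id_\cN$ and $a\mapsto(Xa,Ya,Za)$. On $\cM'$, consider
\[
 U=\id*(T\oplus\id\oplus\id),\qquad E'=\id*(\id\oplus E\oplus\id).
\]
The map $E'$ is a conditional expectation, and it commutes with the Markov map $U$. Lemma~\ref{lem:calculus}(2), applied to $\rho[\id,T,E]$, gives
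\[
 H_p(\rho[T,T,E])-H_p(\rho[T,E,E])\le H_p(\rho[\id,T,E])-H_p(\rho[\id,E,E]).
\]
Two summands carrying the same map may be merged by adding their weights, because the diagonal embedding preserves the trace and induces an embedding of free products. The last inequality therefore reads
\[
 F((s+h)e_j)-F(se_j)\le F(se_{m+1}+he_j)-F(se_{m+1}).
\]
Divide by $h$ and let $h\downarrow0$.
\end{proof}

\begin{theorem}[Extension from one factor]\label{thm:one}
If $(T_j)_j$ is admissible over $\cB$ on $\cP$, then $(\widehat T_j)_j$ is admissible over $\cN$ on $\cN*_\cB\cP$.
\end{theorem}

\begin{proof}
The family $(\id_\cR\otimes T_j)_j$ is admissible over $\cR\vt\cB$. By \eqref{eq:ancilla}, it is therefore enough to prove the required inequality for $\cR=\mathbb C$. Kaplansky's density theorem shows that every positive element of $\cM$ is a bounded $L_2$ limit of elements $y^*y+\delta$, with $\delta>0$ and $y$ in the span of $\cB$ and the reduced words. Since $H_p$ is continuous under such limits, we may take $\rho$ as in \eqref{eq:rho}. Lemmas~\ref{lem:edges} and \ref{lem:differential}, together with \eqref{eq:vertices}, now give
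\begin{align*}
 \sum_j\theta_j\Ent_p(\widehat T_j\rho\mid\cN)
 &=\int_0^1\sum_j\theta_j\,\partial_jF(se_j)\,ds\\
 &\le\int_0^1\sum_j\theta_j\,\partial_jF(se_{m+1})\,ds\\
 &\le\int_0^1\partial_{m+1}F(se_{m+1})\,ds=\Ent_p(\rho\mid\cN).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BL}]
The map $T_j$ restricts to $T_j^{(i)}$ on $\cM_i$, so the condition on the factors is necessary.

For the converse, suppose first that $I$ is finite. Let $\cN_i$ be the free product of all the factors other than $\cM_i$, so that $\cM=\cN_i*_\cB\cM_i$. Let $\widehat T_j^{(i)}$ act by $T_j^{(i)}$ on the letters from $\cM_i$ and trivially on the other letters. By Theorem~\ref{thm:one}, the family $(\widehat T_j^{(i)})_j$ is admissible over $\cN_i$. The expectation $E_{\cN_l}$ kills the reduced words containing a letter from $\cM_l$ and fixes the others. These expectations consequently commute with one another and with all the maps $\widehat T_j^{(i)}$, and their product is $E_\cB$. Since $T_j=\prod_i\widehat T_j^{(i)}$, Lemma~\ref{lem:chain} applies.

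For a finite graph, use \eqref{eq:graph}. The family $(\id\otimes T_j^{(v)})_j$ on $\cM_{\operatorname{lk}v}\vt\cM_v$ is admissible over $\cM_{\operatorname{lk}v}$, because $\cR$ is arbitrary in \eqref{eq:BL}. By Theorem~\ref{thm:one}, its extension to $\cM_\Gamma$ is admissible over $\cM_{\Gamma\setminus v}$. The maps and expectations act letter by letter as before, so Lemma~\ref{lem:chain} applies again.

If $I$ is infinite, the subproducts over finite subsets of $I$ are invariant under $T_j$. The conditional expectations of $\rho$ onto them are bounded and converge to $\rho$ in $L_2$. The finite case and the continuity of $H_p$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $t\ge0$ and $\alpha\ge0$, apply Theorem~\ref{thm:BL} to the maps $P_t^{(i)}$, with $p=m=1$ and $\theta_1=e^{2\alpha t}$.
\end{proof}

\subsection{Applications}
The constant $\alpha(P)$ is positive for every symmetric semigroup on a finite-dimensional tracial algebra, relative to its fixed-point algebra \cite{GR,GJLL}. It is also positive for the heat semigroup of every compact connected Riemannian manifold without boundary \cite{BGJ1}. Neither result requires positive curvature.

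\begin{corollary}\label{cor:examples}
Fix finitely many semigroups, each of which is either symmetric and ergodic on a finite-dimensional tracial algebra or a heat semigroup as above. Let $\alpha>0$ be the minimum of their constants. Place one of them at each vertex of an arbitrary simple graph. Then the graph product semigroup satisfies \eqref{eq:CMLSI} with this $\alpha$. Moreover, for bounded self-adjoint $h$,
\begin{equation}\label{eq:exp}
 \|e^{P_th}\|_q\le\|e^h\|_r,\qquad 0<r\le q\le re^{2\alpha t}.
\end{equation}
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{thm:main}. For the second, recall the Gibbs principle
\[
 \log\tau(e^k)=\sup_\rho\bigl(\tau(\rho k)-H_1(\rho)\bigr),
\]
where the supremum is over bounded $\rho\ge0$ of trace one. For such $\rho$, the symmetry of $P_t$ gives
\[
 q\,\tau(\rho P_th)-H_1(\rho)\le\frac qr\bigl(H_1(P_t\rho)+\log\tau(e^{rh})\bigr)-H_1(\rho)\le\frac qr\log\tau(e^{rh}).
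\]
Taking the supremum over $\rho$ proves \eqref{eq:exp}.
\end{proof}

For example, let $G_v$ be finite groups with conditionally negative length functions $\psi_v$ that vanish only at the identity. On a reduced word of their graph product, put $\psi(g_1\cdots g_r)=\sum_l\psi_{v_l}(g_l)$. The semigroup $\lambda_g\mapsto e^{-t\psi(g)}\lambda_g$ then has constant exactly equal to the infimum of the constants of the pairs $(G_v,\psi_v)$. This infimum is positive if only finitely many different pairs occur.

\begin{remark}[Gross's inequality]\label{rem:Gross}
The hypothesis on the factor enters only through \eqref{eq:Slocal}, where it is applied to matrices over $\cP$. Gross's inequality, with the energy $\|A^{1/2}\rho^{1/2}\|_2^2$ in place of $\tau(A\rho\,\log\rho)$, has no complete version of this kind~\cite{BR}. The present argument therefore does not show that it passes to free products without loss, and it does not reprove the results of \cite{XZ,Yao}.
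\end{remark}

\section{The root representation and first variation formula}\label{sec:variation}

It remains to prove Lemma~\ref{lem:variation}. Fix an interior point $t$ of $\Sigma$. In this section, reduced words are formed from $\cN^\circ$ and $\cD^\circ=\cD\cap\ker E_t$.

Let $\cK^\circ\subset L_2(\cM_t)$ be the closed span of the reduced words whose last letter lies in $\cN^\circ$, and put $\cK=L_2(\cB)\oplus\cK^\circ$. Both spaces are right $\cB$-modules. Left multiplication by $\cN$ preserves $\cK$, and left multiplication by $\cD$ preserves $\cK^\circ$. By freeness, the map $\xi\otimes d\mapsto\xi d$ is a unitary from $\cK\otimes_\cB L_2(\cD)$ onto $L_2(\cM_t)$.

Write $\cK=q(\ell_2\Lambda\otimes L_2(\cB))$, choosing the coordinates so that the summand $L_2(\cB)$ is the coordinate $o\in\Lambda$. Let $e_{oo}$ be the corresponding matrix unit. Left multiplication commutes with the right action of $\cD$, so it defines a unital $*$-homomorphism
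\[
 \pi:\cM_t\longrightarrow q\bigl(B(\ell_2\Lambda)\vt\cD\bigr)q.
\]
The invariance properties above give
\begin{equation}\label{eq:letters}
 \pi(n)\in B(\ell_2\Lambda)\vt\cB,\qquad\pi(d)=e_{oo}\otimes d+\pi^\circ(d),\qquad n\in\cN,\ d\in\cD,
\end{equation}
where $\pi^\circ(d)\in B(\ell_2\Lambda)\vt\cB$ is the action of $d$ on $\cK^\circ$.

Let $\pi_k$ be the composition of $\pi$ with the $k$-th coordinate map $\cD\to\cP$. Each $\pi_k$ is a unital $*$-homomorphism into $q(B(\ell_2\Lambda)\vt\cP)q$. By \eqref{eq:letters}, these homomorphisms agree on $\cN$, and on $\cD$ they differ only at the root coordinate:
\begin{equation}\label{eq:root}
 \pi_k(d)-\pi_0(d)=e_{oo}\otimes(d_k-d_0).
\end{equation}

Suppose that $u=1$, or that $u$ is a reduced word ending in $\cN^\circ$. The column $c(u)=\pi(u)(e_{oo}\otimes1)$ represents the map $d\mapsto u\otimes d$ from $L_2(\cD)$ to $\cK\otimes_\cB L_2(\cD)$. Its entries are the coordinates of $u\in\cK$, so they belong to $\cB$. It follows that, for any two such words $u,u'$ and every $k$,
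\begin{equation}\label{eq:columns}
 \pi_k(u)(e_{oo}\otimes1)=c(u),\qquad\|c(u)\|\le\|u\|,\qquad c(u')^*c(u)=e_{oo}\otimes E_t(u'^*u).
\end{equation}

\begin{lemma}[Differentiating the trace]\label{lem:trace}
Let $w=w_1\cdots w_r$ be a reduced word. Put $w_{<l}=w_1\cdots w_{l-1}$ and $w_{>l}=w_{l+1}\cdots w_r$. For $w_l\in\cD$, denote its coordinates by $w_{l,k}$. Then
\begin{equation}\label{eq:difference}
 \pi_k(w)-\pi_0(w)=\sum_{l:\,w_l\in\cD}c(w_{<l})\,(w_{l,k}-w_{l,0})\,c(w_{>l}^*)^*.
\end{equation}
For every $u\in\cU$ and $1\le k\le m+1$, the operator $\pi_k(u)-\pi_0(u)$ belongs to $L_1(\wt)$, and
\begin{equation}\label{eq:trace}
 \partial_k\tau_t(u)=\wt\bigl(\pi_k(u)-\pi_0(u)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Telescoping gives
\[
 \pi_k(w)-\pi_0(w)=\sum_l\pi_k(w_{<l})\bigl(\pi_k(w_l)-\pi_0(w_l)\bigr)\pi_0(w_{>l}).
\]
The letters from $\cN$ contribute nothing. If $w_l\in\cD$, then each of $w_{<l}$ and $w_{>l}^*$ either equals $1$ or ends in $\cN^\circ$. Thus \eqref{eq:root} and \eqref{eq:columns} yield \eqref{eq:difference}. Every summand there factors through the projection $e_{oo}\otimes1$, whose trace is one. Its $L_1$ and $L_2$ norms are therefore at most
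\begin{equation}\label{eq:summand}
 \|w_{<l}\|\,\|w_{l,k}-w_{l,0}\|\,\|w_{>l}\|.
\end{equation}

The algebra $\cU$ is spanned by $\cB$ and the reduced words, and both sides of \eqref{eq:trace} vanish on $\cB$. It suffices to prove \eqref{eq:trace} for $u=w$. Put $b_l=E(w_{l,k}-w_{l,0})\in\cB$ when $w_l\in\cD$. By \eqref{eq:difference}, \eqref{eq:columns} and cyclicity of the traces,
\begin{equation}\label{eq:right}
 \begin{aligned}
 \wt\bigl(\pi_k(w)-\pi_0(w)\bigr)
 &=\sum_{l:\,w_l\in\cD}\tau\bigl((w_{l,k}-w_{l,0})E_t(w_{>l}w_{<l})\bigr)\\
 &=\sum_{l:\,w_l\in\cD}\tau_t(w_{<l}\,b_l\,w_{>l}).
 \end{aligned}
\end{equation}

Now let $t'=t+he_k$, with $|h|$ small. For $w_l\in\cD$, we have $E_{t'}w_l=hb_l$. Replacing each such letter by $w_l-hb_l$ produces a word that is reduced with respect to $E_{t'}$, and hence has $\tau_{t'}$-trace zero. Expanding in $h$, we find
\[
 0=\tau_{t'}(w)-h\sum_{l:\,w_l\in\cD}\tau_{t'}(w_{<l}\,b_l\,w_{>l})+O(h^2).
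\]
All these traces are polynomials in $t'$, and $\tau_t(w)=0$. Thus $\partial_k\tau_t(w)$ equals the last expression in \eqref{eq:right}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:variation}]
For $a\in\cP^\circ$, every coordinate of $\Theta a$ has zero expectation, and the coordinate of index $0$ vanishes. Hence $\rho_t$ is the sum of an element of $\cB$ and finitely many reduced words whose letters from $\cD$ have the form $\Theta a$. By \eqref{eq:letters}, the operator $R_0=\pi_0(\rho_t)$ belongs to $B(\ell_2\Lambda)\vt\cB$. Applying \eqref{eq:difference} to each word gives
\begin{equation}\label{eq:Rk}
 \pi_k(\rho_t)=R_0+\sum_{\nu=1}^Nc_\nu\,\Theta_k(a_\nu)\,c_\nu'^{\,*},\qquad0\le k\le m+1.
\end{equation}
Here the $a_\nu\in\cP^\circ$ are the occurrences of letters from $\cP$ in the expansion of $\rho$. The columns $c_\nu$ and $c_\nu'$ have entries in $\cB$ and do not depend on $k$.

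Set
\[
 R=\pi_{m+1}(\rho_t)+(1-q).
\]
Since $\rho_t$ has spectrum in $J$ and $1\in J$, so does $R$. Each amplified map $\Theta_k$ fixes $B(\ell_2\Lambda)\vt\cB$ and is a bimodule map over it. Consequently, \eqref{eq:Rk} gives
\[
 \Theta_kR=\pi_k(\rho_t)+(1-q),\qquad ER=\pi_0(\rho_t)+(1-q).
\]
The bound \eqref{eq:summand} controls the $L_1$ and $L_2$ norms of $\Theta_kR-ER$ in terms of $N$ and the operator norms of the letters of $\rho$. In particular, the resulting constant is independent of $t$.

Finally, let $f$ be a polynomial. Then $f(\rho_t)$ is the image of an element $u\in\cU$ that does not depend on $t$, and $F_f(t)=\tau_t(u)$. Lemma~\ref{lem:trace} gives
\[
 \partial_kF_f(t)=\wt\bigl(\pi_k(u)-\pi_0(u)\bigr)=\wt\bigl(f(\Theta_kR)-f(ER)\bigr),
\]
because the two terms $f(1)(1-q)$ cancel. This is \eqref{eq:variation}.
\end{proof}

\end{document}
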